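\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypotheses}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title[Hilbert's fourteenth problem]
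{Hilbert's fourteenth problem for Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in characteristic zero, a linear algebraic group has finitely generated invariants on all noetherian Artin-Schelter regular algebras generated in degree one if and only if it is reductive. In particular, Weitzenb\"ock's theorem fails for these algebras, even for Calabi-Yau algebras that are finite over their centers.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

Let $\Bbbk$ be an algebraically closed field of characteristic zero, and let $G$ be a linear algebraic group acting linearly on $\Bbbk[x_1,\cdots,x_n]$. Hilbert's fourteenth problem asks whether the fixed subring is finitely generated. The answer is yes when $G$ is reductive, and no in general, by Nagata \cite{Na}. Reductivity is not necessary for a positive answer. By Weitzenb\"ock's theorem \cite{We, Se}, every linear action of the additive group $\Ga$ has finitely generated invariants. It follows that the fixed subring of any single linear automorphism is finitely generated.

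In noncommutative invariant theory the role of a polynomial ring with its standard grading is played by a noetherian Artin-Schelter regular algebra generated in degree one. Most of that theory concerns finite groups and semisimple Hopf algebras, for which the fixed subring is always noetherian; see the survey \cite{Ki}. St-Pierre \cite{StP} recently studied infinite reductive groups acting on quantizations of polynomial rings. Here we determine for which groups the fixed subrings are always finitely generated. Earlier work on this question in other settings includes:
\begin{enumerate}
\item[(a)] Popov's theorem that a group is reductive if and only if its invariants on all affine varieties are finitely generated \cite{Po}.
\item[(b)] Roberts' non-linear action of $\Ga$ on affine $7$-space with non-finitely generated invariants \cite{Ro, DF}.
\item[(c)] Finiteness theorems for reductive groups acting on PI algebras and on relatively free algebras \cite{Vo, DD}.
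\item[(d)] The study of unipotent automorphisms of free and relatively free algebras by Drensky and Gupta \cite{DG}.
\end{enumerate}
Roberts' action preserves a grading in which the variables have degrees $1$, $3$ and $6$. So Weitzenb\"ock's theorem already depends on generation in degree one in the commutative case, and we keep that condition.

\begin{hypothesis}
\label{hyp0.1}
The pair $(A,G)$ satisfies the following conditions:
\begin{enumerate}
\item[(a)] $A$ is a noetherian Artin-Schelter regular domain [Definition \ref{def1.1}],
\item[(b)] $A$ is generated in degree one,
\item[(c)] $G$ is a linear algebraic group acting rationally and faithfully on $A$ by graded algebra automorphisms.
\end{enumerate}
\end{hypothesis}

The commutative algebras satisfying (a) and (b) are exactly the standard graded polynomial rings, and for them (c) says that the action is linear. Groups are not assumed to be connected.

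\begin{theorem}[Theorem \ref{thm3.5}]
\label{thm0.2}
The following are equivalent for a linear algebraic group $G$.
\begin{enumerate}
\item[(1)] $G$ is reductive.
\item[(2)] $A^G$ is finitely generated for every $A$ satisfying Hypotheses \ref{hyp0.1}.
\item[(3)] $A^G$ is noetherian for every $A$ satisfying Hypotheses \ref{hyp0.1}.
\end{enumerate}
If $G$ is not reductive, then {\rm (2)} and {\rm (3)} both fail for some Calabi-Yau algebra $A$ that is a finite module over its center.
\end{theorem}

That (1) implies (2) and (3) is the standard argument with the Reynolds operator. The content of the theorem is the converse. For $G=\Ga$ it gives the following.

\begin{theorem}[Example \ref{ex4.1}]
\label{thm0.3}
There is a noetherian PI Artin-Schelter regular domain of dimension $27$, generated by $18$ elements of degree one, with a unipotent graded automorphism whose fixed subring is neither finitely generated nor noetherian.
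\end{theorem}

If we drop the PI condition, then the noetherian property fails with the smallest possible number of generators.

\begin{theorem}[Theorem \ref{thm4.3}]
\label{thm0.4}
There is a noetherian Artin-Schelter regular domain generated by two elements $a,b$ of degree one such that $a\mapsto a+b$, $b\mapsto b$ defines an automorphism whose fixed subring is neither left nor right noetherian.
\end{theorem}

We also obtain a version of Theorem \ref{thm0.2} for cocommutative Hopf algebras [Corollary \ref{cor3.6}], and we show that the fixed subring of the Nakayama automorphism need not be finitely generated [Corollary \ref{cor4.2}].

The proofs rest on one observation. Suppose that $\delta$ is a derivation with $\delta(a)=b$ and $\delta(c)=0$. A relation $bc+cb=Q$, with $Q$ a quadratic form in central invariant generators, gives
$$\delta(ac+ca)=Q.$$
Thus $\delta$ is linear on the generators but is not linear on the central element $ac+ca$. The commutative relations $2bc=Q$ would define a singular algebra. In a Clifford algebra, any number of such relations can be imposed without destroying regularity.

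Our algebras are not Koszul, and we do not know the answer to the following question.

\begin{question}
\label{que0.5}
Assume Hypotheses \ref{hyp0.1} with $G=\Ga$, and suppose that $A$ is Koszul. Is $A^G$ finitely generated?
\end{question}

Section \ref{sec1} fixes terminology and gives criteria for passing finiteness properties to central subalgebras. Section \ref{sec2} contains the commutative part of the construction. In Section \ref{sec3} we build the regular algebras and prove Theorem \ref{thm0.2}. Section \ref{sec4} is devoted to examples.

\section{Preliminaries}
\label{sec1}

All algebras are over $\Bbbk$, and noetherian means left and right noetherian. An ${\mathbb N}$-graded algebra $A$ is {\it connected} if $A_0=\Bbbk$. A left or right noetherian connected graded algebra is finitely generated. So a commutative connected graded algebra is noetherian if and only if it is finitely generated.

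\begin{definition}[\cite{AS}]
\label{def1.1}
A connected graded algebra $A$ is {\it Artin-Schelter regular} (or {\it AS regular}) of dimension $d$ if
\begin{enumerate}
\item[(a)] $A$ has global dimension $d<\infty$ and finite Gelfand-Kirillov dimension, and
\item[(b)] on each side, $\Ext^i_A(\Bbbk,A)=0$ for $i\neq d$, and $\Ext^d_A(\Bbbk,A)\cong \Bbbk(\ell)$ for some integer $\ell$.
\end{enumerate}
\end{definition}

The balanced dualizing complex of a noetherian AS regular algebra $A$ is ${}^{\mu}A(-\ell)[d]$, where $\mu$ is the {\it Nakayama automorphism}. The algebra is {\it Calabi-Yau} when $\mu$ is the identity; see \cite{Ye, RRZ}. If $A$ is a finitely generated free module over a central graded polynomial subalgebra $C$, then this complex is, up to shifts, the bimodule $\Hom_C(A,C)$ \cite[Section 5]{Ye}.

The next two lemmas are well known.

\begin{lemma}
\label{lem1.2}
Let $z$ be a homogeneous central regular element of positive degree in a connected graded algebra $A$. If $A/(z)$ is a noetherian AS regular domain of dimension $d$, then $A$ is a noetherian AS regular domain of dimension $d+1$.
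\end{lemma}

\begin{proof}
The algebra $A$ is noetherian by \cite[Lemma 8.2]{ATV}. Its associated graded ring for the $z$-adic filtration is $(A/(z))[t]$, so $A$ is a domain of finite Gelfand-Kirillov dimension. By change of rings, $\Bbbk$ has projective dimension $d+1$ over $A$. The Rees lemma gives $\Ext^{i+1}_A(\Bbbk,A)\cong \Ext^i_{A/(z)}(\Bbbk,A/(z))$, up to a degree shift.
\end{proof}

\begin{lemma}
\label{lem1.3}
Let $A$ be a noetherian connected graded algebra with a homogeneous action of a Hopf algebra $H$. If every $A_i$ is a semisimple $H$-module, then $A^H$ is noetherian and finitely generated.
\end{lemma}

\begin{proof}
Let $\pi:A\to A^H$ be the projection along the nontrivial isotypic components. Left and right multiplication by an invariant are $H$-linear, so $\pi$ is an $A^H$-bimodule map. Hence $\pi(AI)=I$ for every left ideal $I$ of $A^H$, and similarly for right ideals.
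\end{proof}

The following lemma allows us to detect failure of finiteness inside the center.

\begin{lemma}
\label{lem1.4}
Let a group $G$ act on an algebra $A$, and let $C$ be a $G$-stable central subalgebra.
\begin{enumerate}
\item[(1)] Suppose there is a $G$-equivariant $C$-linear map $\tau:A\to C$ with $\tau(1)=1$. If $A^G$ is left or right noetherian, then $C^G$ is noetherian.
\item[(2)] Suppose $A$ is a free $C$-module of finite rank $\nu\geq 1$. Then a map $\tau$ as in part {\rm (1)} exists. Moreover, if $A^G$ is finitely generated, then so is $C^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\tau(A^G)=C^G$. If $I$ is an ideal of $C^G$, then $IA^G$ is a two-sided ideal of $A^G$ and $\tau(IA^G)=I$. So a strictly ascending chain of ideals in $C^G$ gives one in $A^G$.

(2) Let $\Tr(a)\in C$ be the trace of left multiplication by $a$. An element $g\in G$ carries a $C$-basis of $A$ to another $C$-basis, so $\Tr(g(a))=g(\Tr(a))$. Thus we can take $\tau=\nu^{-1}\Tr$.

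Suppose $A^G$ is generated by $\alpha_1,\cdots,\alpha_s$, and regard these elements as $\nu\times\nu$ matrices over $C$. Then $C^G=\Tr(A^G)$ is spanned by the traces of the words in the $\alpha_i$. The traces of the words in $s$ generic $\nu\times \nu$ matrices generate the ring of conjugation invariants \cite[Theorem 1.3]{Pr}, which is finitely generated by Hilbert's theorem. Hence there is a finite set of words such that the trace of every word is a polynomial in their traces. Specializing to the $\alpha_i$, we see that finitely many traces generate $C^G$.
\end{proof}

\section{Elementary derivations}
\label{sec2}

In this section all algebras are commutative. For each non-reductive group we construct an action with non-finitely generated invariants on a polynomial ring whose variables have degree one or two.

\begin{notation}[$D_f$, $B(f)$]
\label{not2.1}
Let $f=(f_1,\cdots,f_s)$ be a sequence in $\Bbbk[x]=\Bbbk[x_1,\cdots,x_p]$. We write $D_f$ for the derivation $\sum_i f_i\,\partial/\partial y_i$ of $\Bbbk[x][y_1,\cdots,y_s]$, and $B(f)$ for its kernel.
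\end{notation}

We use Roberts' theorem in the form given by Deveney and Finston.

\begin{theorem}[\cite{Ro, DF}]
\label{thm2.2}
For $f=(x_1^3,\,x_2^3,\,x_3^3,\,(x_1x_2x_3)^2)$ in $\Bbbk[x_1,x_2,x_3]$, the algebra $B(f)$ is not finitely generated.
\end{theorem}

The next lemma lowers degrees by adding variables, in the spirit of \cite{BCW}.

\begin{lemma}
\label{lem2.3}
For every sequence $f$ there is a sequence $Q=(Q_1,\cdots,Q_m)$ of quadratic forms, in possibly more variables, such that $B(f)$ is a homomorphic image of $B(Q)$.
\end{lemma}

\begin{proof}
Introduce a new variable for each monomial of degree between $2$ and $\max_i\deg f_i$. This produces variables $u_1,\cdots,u_q$ and polynomials of degree at most two,
$$l_j=u_j-h_j(x,u_1,\cdots,u_{j-1})\quad (1\leq j\leq q),\qquad g_i(x,u)\quad (1\leq i\leq s),$$
such that
\begin{equation}
\tag{E2.3.1}\label{E2.3.1}
g_i=f_i+\sum_j p_{ij}\,l_j \quad\text{for some } p_{ij}\in \Bbbk[x,u].
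\end{equation}
Note that $\Bbbk[x,u]=\Bbbk[x,l]$. Let $D=D_{(g,l)}$ act on $\Bbbk[x,u][y,z]$, so that $D(y_i)=g_i$ and $D(z_j)=l_j$. Put $y_i'=y_i-\sum_j p_{ij}z_j$. Then $D(y_i')=f_i$ by \eqref{E2.3.1}, and
$$\Bbbk[x,u][y,z]=\Bbbk[x,y'][l,z].$$
The subalgebra $\Bbbk[x,y']$ is $D$-stable, and $D$ acts on it as $D_f$. The complementary ideal $(l,z)$ is also $D$-stable. Therefore $B(g,l)$ maps onto $B(f)$.

Now let $Q$ be obtained by homogenizing the $g_i$ and $l_j$ to degree two with a new variable $x_0$. Give $x_0,x,u$ degree one and $y,z$ degree two, so that $D_Q$ preserves degrees. Setting $x_0=1$ intertwines $D_Q$ and $D$, and so maps $B(Q)$ into $B(g,l)$. Let $h\in B(g,l)$, and choose a homogeneous $h^*$ that specializes to $h$. Then $D_Q(h^*)$ is homogeneous and vanishes at $x_0=1$, so it is zero. Hence the map is surjective.
\end{proof}

\begin{notation}[$W$, $L$, $E$, $P$]
\label{not2.4}
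Let $G$ be a non-reductive group with unipotent radical $U$. By Mostow's theorem \cite{Mo}, $G=U\rtimes L$ with $L$ reductive. The quotient $W:=U/[U,U]$ is a nonzero vector group on which $L$ acts linearly, and $G$ maps onto $W\rtimes L$.

Let $L$ act on its coordinate ring $\Bbbk[L]$ by left translation. Choose a finite dimensional submodule $E\subseteq\Bbbk[L]$ that generates $\Bbbk[L]$ as an algebra. If $L$ is trivial we take $E=0$.

Given quadratic forms $Q_1,\cdots,Q_m$ in $\Bbbk[x_1,\cdots,x_N]$, let $P$ be the coordinate ring of $\Bbbk^N\times W^m\times E^*$. The group $G$ acts on this space through $W\rtimes L$ by
\begin{equation}
\tag{E2.4.1}\label{E2.4.1}
(w,\gamma)\cdot\bigl(x,\,(y_i)_{i=1}^m,\,\xi\bigr)=\bigl(x,\,(\gamma y_i+Q_i(x)w)_{i=1}^m,\,\gamma\xi\bigr).
\end{equation}
\end{notation}

\begin{proposition}
\label{pro2.5}
Retain Notation \ref{not2.4}. Then $B(Q)$ is a homomorphic image of $P^G$.
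\end{proposition}

\begin{proof}
Let $B_W=\Bbbk[\Bbbk^N\times W^m]^W$, which is a rational $L$-algebra. Then $P^G=(B_W\otimes\Sym E)^L$. Since $L$ is reductive, the surjection $\Sym E\to\Bbbk[L]$ induces a surjection
$$P^G\longrightarrow (B_W\otimes\Bbbk[L])^L\cong B_W,$$
where the isomorphism is evaluation at $1\in L$.

Choose a basis of $W$, and let $y_{1i},\cdots,y_{ri}$ be the coordinates of $y_i$. Then $B_W$ is the common kernel of the derivations $D_j=\sum_i Q_i\,\partial/\partial y_{ji}$ for $1\leq j\leq r$. It contains the copy of $B(Q)$ in the variables $x$ and $y_{1i}$. The specialization $y_{ji}\mapsto 0$ for $j\geq 2$ commutes with $D_1$ and fixes this copy. So it maps $B_W$ onto $B(Q)$.
\end{proof}

\section{Clifford algebras}
\label{sec3}

We now realize the algebra $P$ of Notation \ref{not2.4} inside the center of an AS regular algebra generated in degree one. The use of Clifford algebras as a source of regular algebras goes back to Aubry and Lemaire \cite{AL} and Le Bruyn \cite{LB}.

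\begin{definition}
\label{def3.1}
Retain Notation \ref{not2.4}. Let $F$ be the space of affine linear functions on $W$, and let $b\in F$ be the constant function $1$. The affine action of $W\rtimes L$ on $W$ makes $F$ a rational $G$-module in which $b$ is fixed. Let $a_1,\cdots,a_r$ be a basis of $W^*\subseteq F$. Put
$$V=F\oplus\Bbbk c_1\oplus\cdots\oplus\Bbbk c_m,\qquad n=\dim V=r+1+m,$$
where the $c_i$ are fixed by $G$. Choose a finite dimensional rational $G$-module $E'$ such that $V\oplus E'$ is faithful.

Give $V$, $E$, $E'$ and the variables $x_1,\cdots,x_N$ degree one, and let $G$ fix the $x_i$. Write $\langle u,v\rangle\in S^2V$ for the product of $u,v\in V$, placed in degree two.
\begin{enumerate}
\item[(1)] Let $C$ be the quotient of $\Bbbk[x]\otimes\Sym(E\oplus E'\oplus S^2V)$ by the relations
\begin{equation}
\tag{E3.1.1}\label{E3.1.1}
\langle c_i,c_j\rangle=0\quad(i\neq j),\qquad \langle b,c_i\rangle=Q_i(x).
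\end{equation}
\item[(2)] Let $A$ be the Clifford algebra
$$A=C\otimes T(V)\big/\bigl(uv+vu-\langle u,v\rangle\ \big|\ u,v\in V\bigr).$$
\end{enumerate}
\end{definition}

The relations \eqref{E3.1.1} are homogeneous and $G$-invariant. So $C$ and $A$ are connected graded, and $G$ acts on them rationally by graded automorphisms. The relations merely eliminate some of the variables. Hence $C$ is a polynomial ring over $\Bbbk[x]\otimes\Sym(E\oplus E')$, with variables given by a basis of $S^2F$ together with
$$y_{ji}:=\langle a_j,c_i\rangle \qquad\text{and}\qquad \langle c_i,c_i\rangle.$$

Write $v_1,\cdots,v_n$ for the basis $a_1,\cdots,a_r,b,c_1,\cdots,c_m$ of $V$. As for any Clifford algebra of a free module, the ordered products $v_I$ with $I\subseteq\{1,\cdots,n\}$ form a $C$-basis of $A$ \cite[Chapter IV, Section 1.5]{Kn}.

\begin{lemma}
\label{lem3.2}
The pair $(A,G)$ satisfies Hypotheses \ref{hyp0.1}. The algebra $A$ is free of rank $2^n$ over the central subalgebra $C$, and its global dimension is the Krull dimension of $C$.
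\end{lemma}

\begin{proof}
Since $\langle u,v\rangle=uv+vu$, the algebra $A$ is generated in degree one. The action is faithful by the choice of $E'$.

The $n$ elements $t_i=\langle v_i,v_i\rangle$ may be taken among the variables of $C$. Let $z_1,\cdots,z_e$ be the remaining variables, including $x_1,\cdots,x_N$. Since $A$ is free over $C$, the $z_k$ form a central regular sequence in $A$. For $i\neq j$, the element $\langle v_i,v_j\rangle$ is either zero, or one of the $z_k$, or one of the forms $Q_k(x)$. In each case it lies in $(z_1,\cdots,z_e)$.

Thus $A/(z_1,\cdots,z_e)$ is the Clifford algebra of the diagonal form over $\Bbbk[t_1,\cdots,t_n]$. Eliminating $t_i=2v_i^2$ identifies it with the skew polynomial ring
$$\Bbbk\langle v_1,\cdots,v_n\rangle/(v_iv_j+v_jv_i\mid i\neq j).$$
This is a noetherian AS regular domain of dimension $n$. Now apply Lemma \ref{lem1.2} $e$ times.
\end{proof}

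\begin{lemma}
\label{lem3.3}
If $n$ is odd, then $A$ is Calabi-Yau.
\end{lemma}

\begin{proof}
Let $\lambda:A\to C$ be the coefficient of $v_1\cdots v_n$ in the basis $\{v_I\}$. The filtration of $A$ by word length in $V$ has associated graded ring $C\otimes\bigwedge V$. Therefore $\lambda(v_Iv_J)=0$ when $|I|+|J|<n$. When $|I|+|J|=n$, this value is $\pm1$ if $J$ is the complement $I^c$, and is $0$ otherwise. So the matrix $(\lambda(v_Iv_{J^c}))_{I,J}$ is triangular with diagonal entries $\pm1$, once subsets are ordered by size. It follows that $a\mapsto\lambda(a\,\cdot\,)$ is a bijection $A\to\Hom_C(A,C)$.

We claim that
\begin{equation}
\tag{E3.3.1}\label{E3.3.1}
\lambda(v\,v_I)=(-1)^{n-1}\lambda(v_I\,v)\qquad\text{for all } v\in V.
\end{equation}
If $|I|\leq n-2$, both sides vanish. If $|I|=n-1$, the equation holds in the exterior algebra. If $|I|=n$, both sides vanish because $A$ is ${\mathbb Z}/2$-graded by the parity of words in $V$.

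For odd $n$, \eqref{E3.3.1} gives $\lambda(aa')=\lambda(a'a)$ for all $a,a'\in A$. Hence $\Hom_C(A,C)\cong A(n)$ as graded bimodules, and the Nakayama automorphism is the identity.
\end{proof}

\begin{proposition}
\label{pro3.4}
Suppose that $B(Q)$ is not finitely generated. Then $A^G$ is not finitely generated, and is neither left nor right noetherian.
\end{proposition}

\begin{proof}
Consider the subalgebra of $C$ generated by the $x_k$, by $E$, and by the $y_{ji}$. We identify it with $P$, so that for $\alpha\in W^*$ and $\beta\in\Bbbk$ the element $\langle\alpha+\beta b,c_i\rangle$ is the function $\alpha(y_i)+\beta Q_i(x)$. For $g=(w,\gamma)$ we have
$$g^{-1}(\alpha+\beta b)=\alpha\circ\gamma+(\alpha(w)+\beta)\,b.$$
Therefore $g^{-1}\langle\alpha+\beta b,c_i\rangle$ is the function $\alpha(\gamma y_i+Q_i(x)w)+\beta Q_i(x)$. So $P$ is $G$-stable, and the action on it is the one given by \eqref{E2.4.1}.

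The ideal of $C$ generated by $E'$, by $S^2F$ and by the $\langle c_i,c_i\rangle$ is $G$-stable, and it is a complement to $P$. Hence $C^G$ maps onto $P^G$, which maps onto $B(Q)$ by Proposition \ref{pro2.5}. Thus $C^G$ is not finitely generated. Being connected graded, it is not noetherian. The assertion follows from Lemmas \ref{lem3.2} and \ref{lem1.4}.
\end{proof}

We can now prove Theorem \ref{thm0.2}.

\begin{theorem}
\label{thm3.5}
Let $G$ be a linear algebraic group.
\begin{enumerate}
\item[(1)] If $G$ is reductive, then $A^G$ is finitely generated and noetherian whenever $(A,G)$ satisfies Hypotheses \ref{hyp0.1}.
\item[(2)] If $G$ is not reductive, then there is a Calabi-Yau algebra $A$, finite over its center, such that $(A,G)$ satisfies Hypotheses \ref{hyp0.1} and $A^G$ is not finitely generated, not left noetherian and not right noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
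(1) Rational $G$-modules are semisimple, so Lemma \ref{lem1.3} applies with $H=\Bbbk G$.

(2) By Theorem \ref{thm2.2} and Lemma \ref{lem2.3}, there are quadratic forms $Q_1,\cdots,Q_m$ such that $B(Q)$ is not finitely generated. Appending the zero form replaces $B(Q)$ by a polynomial ring over $B(Q)$, which is again not finitely generated. So we may assume that $n=r+1+m$ is odd. Let $A$ be as in Definition \ref{def3.1}, and apply Lemmas \ref{lem3.2} and \ref{lem3.3} and Proposition \ref{pro3.4}.
\end{proof}

The next corollary covers abstract groups and Lie algebras.

\begin{corollary}
\label{cor3.6}
The following are equivalent for a cocommutative Hopf algebra $H$.
\begin{enumerate}
\item[(1)] Every finite dimensional $H$-module is semisimple.
\item[(2)] $A^H$ is finitely generated for every homogeneous action of $H$ on a noetherian AS regular domain $A$ generated in degree one.
\item[(3)] $A^H$ is noetherian for every such action.
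\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem1.3}, (1) implies (2) and (3). Suppose that $M$ is a finite dimensional $H$-module that is not semisimple. The matrix coefficients of $M$ and $M^*$ generate a finitely generated commutative Hopf subalgebra of the finite dual $H^\circ$. In characteristic zero it is reduced, so it equals $\Bbbk[G]$ for a linear algebraic group $G$.

Since $\Bbbk[G]\subseteq H^\circ$, every rational $G$-module is an $H$-module with the same submodules and the same invariants, and this correspondence respects tensor products. In particular $M$ is a non-semisimple $G$-module, so $G$ is not reductive. The algebra $A$ of Theorem \ref{thm3.5}(2) is then an $H$-module algebra with $A^H=A^G$. So (2) and (3) both fail.
\end{proof}

\section{Examples}
\label{sec4}

We first write out the construction for $G=\Ga$, which proves Theorem \ref{thm0.3}.

\begin{example}
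\label{ex4.1}
In $\Bbbk[x_0,x_1,x_2,x_3,u_1,u_2,u_3,u_4]$ consider the eight quadratic forms
\begin{equation}
\tag{E4.1.1}\label{E4.1.1}
\begin{aligned}
Q_i&=x_iu_i, & Q_{4+i}&=x_0u_i-x_i^2 \qquad (i=1,2,3),\\
Q_4&=u_3u_4, & Q_8&=x_0u_4-u_1u_2.
\end{aligned}
\end{equation}
Set $x_0=1$. Modulo $Q_5,\cdots,Q_8$, the forms $Q_1,\cdots,Q_4$ become the four polynomials of Theorem \ref{thm2.2}. By the proof of Lemma \ref{lem2.3}, $B(Q)$ is not finitely generated.

Take $W=\Bbbk$, $L=\{1\}$ and $E=E'=0$. The algebra $A$ of Definition \ref{def3.1} is generated by
$$x_0,\cdots,x_3,\quad u_1,\cdots,u_4,\quad a,\ b,\quad c_1,\cdots,c_8,$$
subject to the following relations:
\begin{enumerate}
\item[(a)] the $x_i$ and $u_i$ are central,
\item[(b)] $vv'+v'v$ is central for all $v,v'\in\{a,b,c_1,\cdots,c_8\}$,
\item[(c)] $c_ic_j+c_jc_i=0$ for $i\neq j$,
\item[(d)] $bc_i+c_ib=Q_i$ for $1\leq i\leq 8$.
\end{enumerate}
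Here $C$ has $8$ variables of degree one and $3+8+8=19$ variables of degree two. By Lemma \ref{lem3.2}, $A$ is a noetherian AS regular domain of dimension $27$, and it is free of rank $2^{10}$ over $C$. Its Hilbert series is
$$h_A(t)=\frac{(1+t)^{10}}{(1-t)^8(1-t^2)^{19}}=\frac{1}{(1-t)^{18}(1-t^2)^9}.$$

Let $g$ be the automorphism that sends $a$ to $a+b$ and fixes the other seventeen generators. It generates a Zariski dense subgroup of $\Ga$, so its fixed subring is $A^{\Ga}$. By Proposition \ref{pro3.4}, this ring is neither finitely generated nor noetherian.
\end{example}

\begin{corollary}
\label{cor4.2}
There is a noetherian AS regular domain generated in degree one such that the fixed subring of its Nakayama automorphism is neither finitely generated nor noetherian.
\end{corollary}

\begin{proof}
Let $A$ be the Calabi-Yau algebra of Theorem \ref{thm3.5}(2) for $G=\Ga$, and let $g$ be a nontrivial element of $G$. Let $A'$ be the Zhang twist of $A$ by $g$, with product $s*t=s\,g^{\deg s}(t)$. It is a noetherian AS regular domain generated in degree one \cite{Zh}.

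By \cite[(HI2)]{RRZ}, the Nakayama automorphism of $A'$ is $\mu_A\circ g^{\ell}\circ\xi^{-1}$. Here $\ell>0$ is the integer in Definition \ref{def1.1}, and $\xi$ is multiplication by $(\hdet g)^i$ in degree $i$, where $\hdet$ is the homological determinant. We have $\mu_A=1$, and $\hdet g=1$ because $\Ga$ has no nontrivial characters. So the Nakayama automorphism of $A'$ is $g^\ell$. Its fixed space is $A^{G}$, on which the twisted and the original products agree.
\end{proof}

Next we prove Theorem \ref{thm0.4}. Here iterated commutators take the place of anticommutators.

\begin{theorem}
\label{thm4.3}
There is a noetherian AS regular domain $A$, generated by two elements $a,b$ of degree one, with an automorphism $g:a\mapsto a+b,\ b\mapsto b$ whose fixed subring is neither left nor right noetherian.
\end{theorem}

\begin{proof}
Fix quadratic forms $Q_1,\cdots,Q_m$ in $N$ variables such that $B(Q)$ is not finitely generated, for instance \eqref{E4.1.1}.

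{\it Step 1: a nilpotent Lie algebra.} Let $\ff$ be the free Lie algebra on $a,b$, with its natural $SL_2$-action. Let $\delta$ be the derivation with $\delta(a)=b$ and $\delta(b)=0$. By Witt's formula \cite{Re}, the component of bidegree $(p,q)$ has dimension
\begin{equation}
\tag{E4.3.1}\label{E4.3.1}
\dim\ff_{(p,q)}=\frac{1}{p+q}\binom{p+q}{p}+O\bigl(2^{(p+q)/2}\bigr).
\end{equation}
For even $e$, the space of $SL_2$-invariants in $\ff_e$ therefore has dimension
$$\dim\ff_{(\frac e2,\frac e2)}-\dim\ff_{(\frac e2+1,\frac e2-1)}=\frac{2}{e(e+2)}\binom{e}{e/2}+O(2^{e/2}),$$
which tends to infinity. For large even $e$, choose linearly independent $SL_2$-invariants $x_1,\cdots,x_N$ in $\ff_e$.

Let $\fj$ be the span of the elements $\ad(v_1)\cdots\ad(v_t)(x_i)$ with $t\geq1$ and $v_k\in\{a,b\}$. This is an $SL_2$-stable ideal concentrated in degrees greater than $e$, and $\dim\fj_{2e}\leq N2^e$. Put $M=(\ff/\fj)_{2e}$. By \eqref{E4.3.1}, the weight two space of $M$ has dimension at least
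$$\frac1{2e}\binom{2e}{e+1}-O(2^e),$$
which exceeds $m$ when $e$ is large. Fix such an $e$. Then $M$ has at least $m$ nontrivial irreducible summands, and $\delta$ acts on each of them as a single Jordan block. Hence $M$ has a $\delta$-equivariant quotient with a basis $y_1,y_1',\cdots,y_m,y_m'$ such that
$$\delta(y_i)=y_i',\qquad \delta(y_i')=0.$$

Let $\fg$ be the quotient of $\ff/\fj$ obtained by replacing $M$ with this quotient and killing all degrees greater than $2e$. It is a finite dimensional graded Lie algebra on which $\delta$ acts. The span $\fz$ of the $x_i$, $y_i$ and $y_i'$ is central in $\fg$. It contains $\fg_{2e}$, and in degrees less than $2e$ both $\fg$ and $\fz$ are $SL_2$-modules. So there is a graded $\delta$-stable subspace $\fg'$ with $\fg=\fz\oplus\fg'$.

{\it Step 2: the algebra.} Define
$$A=U(\fg)\big/\bigl(y_i'-Q_i(x)\mid 1\leq i\leq m\bigr).$$
The relations are central, homogeneous of degree $2e$, and killed by $\delta$. Thus $A$ is connected graded and generated by $a,b$, and $g=\exp\delta$ acts on $A$ as required.

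Symmetrization gives an isomorphism $\Sym\fz\otimes\Sym\fg'\to U(\fg)$ that is $\Sym\fz$-linear and commutes with $\delta$. Passing to the quotient, we obtain a $\delta$-equivariant isomorphism of $C$-modules
\begin{equation}
\tag{E4.3.2}\label{E4.3.2}
A\cong C\otimes\Sym\fg',\qquad C:=\Sym\fz/(y_i'-Q_i(x))=\Bbbk[x,y].
\end{equation}
So the $x_i$ and $y_i$ form a central regular sequence in $A$, with quotient $U(\fg/\fz)$. The Lie algebra $\fg/\fz$ is finite dimensional and positively graded. Its enveloping algebra is therefore built from $\Bbbk$ by successive central extensions as in Lemma \ref{lem1.2}. By that lemma, $A$ is a noetherian AS regular domain.

{\it Step 3: the fixed subring.} On $C$ we have $\delta=D_Q$, so the fixed subring of $g$ in $C$ is $B(Q)$. This algebra is connected graded and not finitely generated, so it is not noetherian. The augmentation of $\Sym\fg'$ in \eqref{E4.3.2} gives an equivariant $C$-linear map $\tau:A\to C$ with $\tau(1)=1$. The assertion follows from Lemma \ref{lem1.4}(1).
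\end{proof}

\begin{remark}
\label{rem4.4}
\begin{enumerate}
\item[(1)] Weitzenb\"ock's theorem does hold for the algebra $U(\fg)$ in the last proof. By symmetrization, the associated graded ring of $\ker\delta\subseteq U(\fg)$ for the standard filtration is $\ker\delta\subseteq\Sym\fg$, which is finitely generated. So the noetherian property of the fixed subring is lost on factoring out a regular sequence of central invariants, although the quotient is still AS regular.
\item[(2)] The proof of Lemma \ref{lem1.4}(2) uses finiteness over the center. We do not know whether the fixed subring in Theorem \ref{thm4.3} is finitely generated.
\item[(3)] We have made no attempt to minimize the dimension in Example \ref{ex4.1}. It would be interesting to know the least dimension in which Weitzenb\"ock's theorem fails under Hypotheses \ref{hyp0.1}.
\end{enumerate}
\end{remark}

\begin{thebibliography}{BCW}

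\bibitem[AS]{AS}
M. Artin and W.F. Schelter, Graded algebras of global dimension $3$, Adv. Math. {\bf 66} (1987), 171--216.

\bibitem[ATV]{ATV}
M. Artin, J. Tate and M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, The Grothendieck Festschrift, Vol. I, 33--85, Birkh\"auser, Boston, 1990.

\bibitem[AL]{AL}
M. Aubry and J.-M. Lemaire, Zero divisors in enveloping algebras of graded Lie algebras, J. Pure Appl. Algebra {\bf 38} (1985), 159--166.

\bibitem[BCW]{BCW}
H. Bass, E.H. Connell and D. Wright, The Jacobian conjecture: reduction of degree and formal expansion of the inverse, Bull. Amer. Math. Soc. (N.S.) {\bf 7} (1982), 287--330.

\bibitem[DF]{DF}
J.K. Deveney and D.R. Finston, $G_a$ actions on ${\mathbb C}^3$ and ${\mathbb C}^7$, Comm. Algebra {\bf 22} (1994), 6295--6302.

\bibitem[DD]{DD}
M. Domokos and V. Drensky, A Hilbert-Nagata theorem in noncommutative invariant theory, Trans. Amer. Math. Soc. {\bf 350} (1998), 2797--2811.

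\bibitem[DG]{DG}
V. Drensky and C.K. Gupta, Constants of Weitzenb\"ock derivations and invariants of unipotent transformations acting on relatively free algebras, J. Algebra {\bf 292} (2005), 393--428.

\bibitem[Ki]{Ki}
E. Kirkman, Invariant theory of Artin-Schelter regular algebras: a survey, Contemp. Math. {\bf 673}, 25--50, Amer. Math. Soc., Providence, RI, 2016.

\bibitem[Kn]{Kn}
M.-A. Knus, ``Quadratic and Hermitian Forms over Rings'', Springer-Verlag, Berlin, 1991.

\bibitem[LB]{LB}
L. Le Bruyn, Central singularities of quantum spaces, J. Algebra {\bf 177} (1995), 142--153.

\bibitem[Mo]{Mo}
G.D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. {\bf 78} (1956), 200--221.

\bibitem[Na]{Na}
M. Nagata, On the $14$-th problem of Hilbert, Amer. J. Math. {\bf 81} (1959), 766--772.

\bibitem[Po]{Po}
V.L. Popov, Hilbert's theorem on invariants, Soviet Math. Dokl. {\bf 20} (1979), 1318--1322.

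\bibitem[Pr]{Pr}
C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. {\bf 19} (1976), 306--381.

\bibitem[Re]{Re}
C. Reutenauer, ``Free Lie Algebras'', Oxford University Press, New York, 1993.

\bibitem[RRZ]{RRZ}
M. Reyes, D. Rogalski and J.J. Zhang, Skew Calabi-Yau algebras and homological identities, Adv. Math. {\bf 264} (2014), 308--354.

\bibitem[Ro]{Ro}
P. Roberts, An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem, J. Algebra {\bf 132} (1990), 461--473.

\bibitem[Se]{Se}
C.S. Seshadri, On a theorem of Weitzenb\"ock in invariant theory, J. Math. Kyoto Univ. {\bf 1} (1962), 403--409.

\bibitem[StP]{StP}
C. St-Pierre, A noncommutative Hochster-Roberts theorem, preprint (2026), arXiv:2612.13948.

\bibitem[Vo]{Vo}
N. Vonessen, Actions of linearly reductive groups on affine PI-algebras, Mem. Amer. Math. Soc. {\bf 81} (1989), no. 414.

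\bibitem[We]{We}
R. Weitzenb\"ock, \"Uber die Invarianten von linearen Gruppen, Acta Math. {\bf 58} (1932), 231--293.

\bibitem[Ye]{Ye}
A. Yekutieli, Dualizing complexes over noncommutative graded algebras, J. Algebra {\bf 153} (1992), 41--84.

\bibitem[Zh]{Zh}
J.J. Zhang, Twisted graded algebras and equivalences of graded categories, Proc. London Math. Soc. (3) {\bf 72} (1996), 281--311.

\end{thebibliography}
\end{document}
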